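\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An Elementary Proof of Exponential Concentration for Geometric-Median-of-Means in Non-Positive Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yun and Park showed that, in a space of non-positive curvature, the median-of-means tournament locates the Fr\'echet mean with exponential concentration, given a second moment and an entropy condition. Their proof rests on empirical process theory. We give a proof whose only geometric input is the CN inequality, which characterizes these spaces. For the squared distance it consists of one telescoping sum, Markov's inequality and a majority count. A second telescoping sum handles all powers $\alpha\in(1,2]$ of the distance. The entropy conditions and the assumed variance inequality turn out to be unnecessary, the constants improve, and the rate is $n^{-1/2}$ in every dimension. For $\alpha<2$ the proof also covers the ordinary tournament, which the original argument could not treat.
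\end{abstract}

\section{Introduction}

Let $X$ be a random element of a metric space $(\cM,d)$, and let $\eta=d^\alpha$ with $1<\alpha\le2$. A \emph{Fr\'echet mean} of $X$ is a point
\begin{equation}\label{mean}
x^*\in\argmin_{x\in\cM}F(x),\qquad F(x)=\E\,\eta(x,X).
\end{equation}
We are concerned with estimating $x^*$ from independent copies $X_1,\dots,X_n$ of a heavy-tailed $X$ when $\cM$ has global \emph{non-positive curvature} (NPC). Hilbert spaces, hyperbolic spaces and spaces of phylogenetic trees are of this kind.

Under a second moment alone, the error of the sample mean at confidence level $1-\Delta$ can grow like a power of $1/\Delta$, already on the real line \cite{catoni}. The median-of-means principle \cite{NY} reduces this growth to $\sqrt{\log(1/\Delta)}$, a property called \emph{exponential concentration}. The principle was carried to Banach and metric spaces in \cite{minsker,HS}, and Lugosi and Mendelson \cite{LM} gave it the form of a tournament in $\mathbb R^D$. Yun and Park \cite{YP} defined the tournament in NPC spaces. Their main result says that, with probability at least $1-\Delta$, the point $x^*$ wins against every point outside a small ball around it. The result comes in four versions, Theorems 3, 4, 6 and 7 of \cite{YP}, according to the value of $\alpha$ and the entropy condition. Other robust estimators of $x^*$ have since been studied in \cite{KPB,BLOR}.

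The difficulty is to bound the empirical version of $F$ from below at all points simultaneously. In \cite{YP} this is done by symmetrization, chaining, a tail inequality for unbounded empirical processes and a localization theorem, together with quadruple and variance inequalities. Entropy-free bounds for empirical Fr\'echet means are now available by two other methods. One works in tangent cones \cite{LPRS,BBS}. The other is leave-one-out stability \cite{escande,BS,Strans,Sweight}, and combining it with the last step of \cite{YP} is the shortest route to the tournament result that we can extract from the literature. That route constructs the empirical mean of each block, bounds its displacement when an observation is resampled, and applies a quadruple inequality in an exchangeability argument. For $\alpha<2$ it requires the power quadruple inequality \cite{Squad} and a distribution-dependent variance inequality \cite{Svar}, each a substantial result.

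The present proof uses no empirical minimizers, resampling, tangent cones, or quadruple or variance inequalities. We start a walk at $x^*$ and move it a little toward each observation in turn. The CN inequalities for the successive steps telescope, and they bound the empirical function from below, everywhere, in terms of the losses incurred by the walk. Each position of the walk is independent of the next observation, so by \eqref{mean} its expected loss is at least $F(x^*)$. Appendix~\ref{app-two} gives the entire proof for $\eta=d^2$, and Appendix~\ref{app-alpha} treats $\eta=d^\alpha$.

The walk for $\eta=d^2$ is Sturm's inductive mean \cite{sturm} with extra initial mass at $x^*$. The walk for $\eta=d^\alpha$ takes the steps used to compute medians in \cite{bacak,GLLN}, and our one-step estimate is of the kind that underlies those algorithms. The telescoping is the usual regret computation of online optimization \cite{zinkevich}. For the idea of deducing probability inequalities from regret bounds, see Rakhlin and Sridharan \cite{RS}. The use of convexity to obtain a radius, and the passage from one block to a majority, follow \cite{YP}. Our contribution is to see that these simple devices replace all of the uniform estimates.

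Section~\ref{sec-const} checks that our theorems imply the four theorems of \cite{YP}, constants included. Two corrections to \cite{YP} are needed along the way. The printed radii ignore the rounding of the number of blocks, which can make them invalid for a single block and $\Delta$ near $1$ (Remark~\ref{rem-round}). Also, the two corollaries stated there for $\alpha<2$ fail for the modified estimator they concern (Remark~\ref{rem-rho}). We prove exponential concentration for the unmodified estimator instead.

\section{Assumptions}

Throughout, $(\cM,d)$ is a Polish NPC space. Thus any $x,y\in\cM$ are joined by a unique constant-speed geodesic $t\mapsto[x,y]_t$, $0\le t\le 1$, which depends continuously on its endpoints and satisfies the \emph{CN inequality}
\begin{equation}\label{CN}
d([x,y]_t,z)^2\le(1-t)\,d(x,z)^2+t\,d(y,z)^2-t(1-t)\,d(x,y)^2,\qquad z\in\cM;
\end{equation}
see \cite[Section 2]{sturm}. We fix $\alpha\in(1,2]$ and a point $x^*$ as in \eqref{mean}, and assume only that
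\[
\sigma_X^2:=\E\,d(x^*,X)^2<\infty .
\]

For $\alpha<2$ a restatement of \eqref{CN} is convenient. Choose $u,v\in\mathbb R^2$ with $|u|=d(x,z)$, $|v|=d(x,y)$ and $|u+v|=d(y,z)$, which the triangle inequality permits. The right side of \eqref{CN} equals $|u+tv|^2$, so
\begin{equation}\label{plane}
d([x,y]_t,z)\le|u+tv|,\qquad\text{with equality at }t=0,1.
\end{equation}
In particular, $d(\cdot,z)$ and $d(\cdot,z)^\alpha$ are convex along geodesics.

\section{Empirical Fr\'echet functions}

This section concerns a single block $X_1,\dots,X_m$ and the function
\[
F_m(x)=\frac1m\sum_{i=1}^m d(x,X_i)^\alpha .
\]
The aim is to show that every point which fits the block as well as $x^*$ does is close to $x^*$.

\begin{proposition}\label{prop-two}
Let $\alpha=2$. There is a measurable function $W\ge0$ of $X_1,\dots,X_m$ with $\E W\le\sigma_X^2/(m+1)$ such that, for all $x\in\cM$,
\[
F_m(x)\le F_m(x^*)\quad\Longrightarrow\quad d(x,x^*)^2\le8W .
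\]
\end{proposition}

For general $\alpha$ we first bound the slope of $F_m$ at $x^*$. In a Hilbert space with $\alpha=2$, the distance from $x^*$ to the sample mean plays the role of $S$ below.

\begin{proposition}\label{prop-slope}
Let $\alpha\in(1,2]$. There is a measurable function $S\ge0$ of $X_1,\dots,X_m$ with $\E S^2\le\sigma_X^{2\alpha-2}/m$ such that, for all $x\in\cM$,
\[
F_m(x)\ge F_m(x^*)-\alpha S\,d(x,x^*).
\]
\end{proposition}

\begin{proposition}\label{prop-alpha}
Let $\alpha\in(1,2]$. There is a measurable function $V\ge0$ of $X_1,\dots,X_m$ with $\E V\le4\sigma_X/\sqrt m$ such that, for all $x\in\cM$ and $\rho\in(0,1]$,
\[
F_m(x)\le\rho\,F_m(x^*)\quad\Longrightarrow\quad d(x,x^*)\le\frac{V}{\alpha-\rho}.
\]
\end{proposition}

\section{Geometric-median-of-means}

As in \cite{YP}, let $n=mk$ and split the sample into blocks $\cB_1,\dots,\cB_k$ of size $m$. Write $F_{n,j}(x)=m^{-1}\sum_{X_i\in\cB_j}\eta(x,X_i)$.

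\begin{definition}[\cite{YP}]\label{def}
For $\rho>0$, a point $a$ \emph{defeats $b$ by fraction $\rho$} if $F_{n,j}(a)\le\rho F_{n,j}(b)$ for more than $k/2$ indices $j$. When $\rho=1$ we just say that $a$ \emph{defeats} $b$. A \emph{geometric-median-of-means} $x_{MM}$ is any minimizer over $x\in\cM$ of
\[
r_x=\sup\{d(x,a): a\text{ defeats }x\}.
\]
\end{definition}

\subsection{Common choice $\eta=d^2$}

One statement serves for both finite- and infinite-dimensional spaces.

\begin{theorem}\label{thm-two}
Let $\alpha=2$, $\Delta\in(0,1)$, $q\in(0,1/2)$ and $k=\lceil\log(1/\Delta)/(2q^2)\rceil$. Put
\[
R=4\,\sigma_X\sqrt{\frac{k}{(1-2q)\,n}}.
\]
With probability at least $1-\Delta$, every $x$ with $d(x,x^*)>R$ is defeated by $x^*$ and does not defeat $x^*$.
\end{theorem}

On this event $r_{x^*}\le R$, whereas $r_x\ge d(x,x^*)>R$ for every $x$ with $d(x,x^*)>R$. No such $x$ can minimize $r_x$. This argument, taken from \cite{LM,YP}, gives the following.

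\begin{corollary}\label{cor-two}
In the setting of Theorem~\ref{thm-two}, $d(x_{MM},x^*)\le R$ with probability at least $1-\Delta$.
\end{corollary}

\subsection{Cases with $\eta=d^\alpha$}

For $\alpha<2$, the results of \cite{YP} require $\rho<1$ and a growth condition on $F$. Neither is needed here.

\begin{theorem}\label{thm-alpha}
Let $\alpha\in(1,2]$ and $\rho\in(0,1]$, and let $\Delta$, $q$ and $k$ be as in Theorem~\ref{thm-two}. Put
\[
R_{\alpha,\rho}=\frac{18\,\sigma_X}{\alpha-\rho}\sqrt{\frac{k}{(1-2q)\,n}}.
\]
With probability at least $1-\Delta$, every $x$ with $d(x,x^*)>R_{\alpha,\rho}$ is defeated by $x^*$ by fraction $1/\rho$ and does not defeat $x^*$ by fraction $\rho$.
\end{theorem}

With $\rho=1$, the argument for Corollary~\ref{cor-two} applies unchanged.

\begin{corollary}\label{cor-alpha}
In the setting of Theorem~\ref{thm-alpha}, $d(x_{MM},x^*)\le R_{\alpha,1}$ with probability at least $1-\Delta$.
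\end{corollary}

\begin{remark}\label{rem-rho}
For $\alpha<2$ and $\rho<1$, Corollaries 3 and 4 of \cite{YP} assert concentration for an arbitrary minimizer of $r_{\rho,x}$. This is the analogue of $r_x$ for defeat by fraction $\rho$, set to $0$ when no point defeats $x$ in that sense. The argument above would need $x^*$ to win by fraction $\rho$ rather than $1/\rho$, and the assertion is in fact false. Let $\cM=[-1,1]$, and let $X$ equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then $x^*=0$ and $F(x)-F(0)\ge|x|^\alpha/2$, and the entropy conditions hold by \cite[Proposition 3]{YP}. Fix $x_0\ne0$ with $\rho F(x_0)<F(0)$. As $n\to\infty$ with $k$ fixed, each $F_{n,j}$ tends to $F$ uniformly in probability. Hence, with probability tending to one, $r_{\rho,x_0}=0$ and $x_0$ is a minimizer.
\end{remark}

\section{Consideration of constants}\label{sec-const}

This section only compares radii and plays no part in the proofs of the theorems. Put $L=\log(1/\Delta)$ and $\kappa=L/(2q^2)$, so that $k=\lceil\kappa\rceil$ and $L\le n$. The radii in Theorems 6 and 7 of \cite{YP} are, respectively,
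\[
\Lambda\,\frac{16\sqrt2\,\sigma_X}{q}\Big(24\sqrt{AD}+\frac2{\sqrt{1-2q}}\Big)\sqrt{\frac Ln}
\quad\text{and}\quad
\Lambda\,\frac{C_{A,\zeta}\,\sigma_X}{q\sqrt{1-2q}}\times
\begin{cases}(L/n)^{1/2}\log n,&\zeta=1,\\ (L/n)^{1/(2\zeta)},&\zeta>1.\end{cases}
\]
Their Theorems 3 and 4 are the cases $\alpha=2$, $\rho=1$, $\Lambda=2$. The numbers $A,D,\zeta$ come from the entropy conditions. The constant $C_{A,\zeta}$ is defined through the proof of \cite[Theorem 2]{YP}, where it absorbs a term $32\sqrt{2/(n\Delta)}$ for all $n$ and $\Delta$. Hence $C_{A,\zeta}\ge32\sqrt2$ for $\zeta>1$, and $C_{A,1}\log n\ge32\sqrt2$, the condition $n\ge2$ being implicit when $\zeta=1$. All four radii are therefore at least
\begin{equation}\label{lower}
64\,\Lambda\,\sigma_X\sqrt{\frac{\kappa}{(1-2q)\,n}}.
\end{equation}
In general $\Lambda=\alpha2^{1-\alpha}B^{-1+1/\alpha}M^{-1/\alpha}$. Here $B>0$ is assumed to satisfy
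\begin{equation}\label{growth}
B\,d(x,x^*)^\alpha\le F(x)-F(x^*),\qquad x\in\cM,
\end{equation}
and $M$ is the supremum of $\delta^{1-\alpha/2}\{t(1-t)\}^{\alpha/2}$ over those $t\in(0,1)$ and $\delta>0$ for which
\begin{equation}\label{admiss}
(1+\delta)^{1-\alpha/2}\big\{(1-t)^{\alpha/2}+\rho\,t^{\alpha/2}\big\}\le1 .
\end{equation}

\begin{proposition}\label{prop-const}
Let $\alpha\in(1,2)$ and $\rho\in(0,1)$, or let $\alpha=2$ and $\rho=1$. If $\sigma_X>0$, then $\Lambda\ge2/\{3(\alpha-\rho)\}$.
\end{proposition}

All radii vanish if $\sigma_X=0$. Since $4\sqrt5<128$ and $18\sqrt5<128/3$, our radii are at most \eqref{lower} whenever $k\le5\kappa$, that is, whenever $\kappa\ge1/5$. In this range Theorem~\ref{thm-two} implies Theorems 3 and 4 of \cite{YP}, and Theorem~\ref{thm-alpha} implies their Theorems 6 and 7, exactly as printed. The range contains every case with $k\ge2$ and every case with $\Delta\le0.9$.

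\begin{remark}\label{rem-round}
The proofs in \cite{YP} treat $k$ and $\kappa$ as equal, so the radii they justify have $2q^2k$ in place of $L$. Our theorems imply those statements for every $\Delta\in(0,1)$. Without this correction, some lower bound on $\kappa$ is necessary. Indeed, let $X=\pm1$ with equal probabilities in $\mathbb R$, with $\alpha=2$, $n$ odd and $k=1$. The sample mean always defeats $x^*=0$ and is at distance at least $1/n$ from it, while the printed radius tends to $0$ as $\Delta\to1$.
\end{remark}

\section{Concluding remarks}

The walks used here start at the unknown point $x^*$. They are devices of proof and do not help to compute $x_{MM}$. Their use shows that neither dimension nor strongly negative curvature slows the tournament down: the factor $\log n$ and the exponent $1/(2\zeta)$ in \cite{YP} come from chaining. As in \cite{YP}, our radii multiply $\sigma_X$ by $\sqrt{\log(1/\Delta)}$. Sharper bounds that separate a global from a local variance are known in Euclidean spaces \cite{LM} and, for a trimmed estimator, under a lower curvature bound \cite{BLOR}. We do not obtain such a separation.

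\appendix
\section{Proofs}

\subsection{Proofs for $\eta=d^2$}\label{app-two}

\begin{proof}[Proof of Proposition~\ref{prop-two}]
Put $s_0=x^*$ and $s_i=[s_{i-1},X_i]_{1/(m+i)}$ for $1\le i\le m$. Apply \eqref{CN} with $t=1/(m+i)$, multiply by $m+i$, and note that $1-t\ge m/(m+1)$. For every $z\in\cM$ this gives
\[
(m+i)\,d(s_i,z)^2\le(m+i-1)\,d(s_{i-1},z)^2+d(X_i,z)^2-\frac m{m+1}\,d(s_{i-1},X_i)^2 .
\]
Summing over $i$ and dividing by $m$, we obtain
\begin{equation}\label{tele}
F_m(z)+d(z,x^*)^2\ \ge\ T:=\frac1{m+1}\sum_{i=1}^m d(s_{i-1},X_i)^2\qquad\text{for all }z\in\cM .
\end{equation}
Let $W=F_m(x^*)-T$. The choice $z=x^*$ shows that $W\ge0$. Since $s_{i-1}$ is independent of $X_i$, we have $\E\,d(s_{i-1},X_i)^2=\E F(s_{i-1})\ge F(x^*)=\sigma_X^2$. Hence $\E W\le\sigma_X^2/(m+1)$.

Now suppose that $F_m(x)\le F_m(x^*)$, and put $r=d(x,x^*)$ and $z=[x^*,x]_{1/4}$. Then $F_m(z)\le F_m(x^*)-3r^2/16$ by \eqref{CN}, and $d(z,x^*)^2=r^2/16$. So \eqref{tele} yields $r^2\le8W$.
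\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Call a block \emph{bad} if its variable $W$ satisfies $8W>R^2$. The blocks are independent, and by Markov's inequality each is bad with probability at most $p=1/2-q$. (If $\sigma_X=0$, then $W=0$ almost surely.) There are at most $2^k$ patterns with $k/2$ or more bad blocks, and each has probability at most $\{p(1-p)\}^{k/2}$. Thus
\begin{equation}\label{major}
\mathbb P(\text{at least $k/2$ blocks are bad})\le\{4p(1-p)\}^{k/2}\le e^{-2q^2k}\le\Delta,
\end{equation}
because $4p(1-p)=1-4q^2$. Outside this event, Proposition~\ref{prop-two} provides more than $k/2$ blocks on which $F_{n,j}(x)>F_{n,j}(x^*)$ for all $x$ with $d(x,x^*)>R$. Both assertions follow.
\end{proof}

\subsection{Proofs for $\eta=d^\alpha$}\label{app-alpha}

\begin{proof}[Proof of Proposition~\ref{prop-slope}]
We begin with a single step. Given $s,y\in\cM$ and $\ell\ge0$, let $s'$ be reached by moving a distance $\min\{\ell,d(s,y)\}$ from $s$ toward $y$. Then
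\begin{equation}\label{step}
d(s',z)^2\le d(s,z)^2-2\ell\,\{d(s,y)-d(z,y)\}+\ell^2,\qquad z\in\cM .
\end{equation}
To see this, write $a=d(s,y)$, $b=d(z,y)$ and $c=d(s,z)$, so that $c^2\ge(a-b)^2$. If $\ell<a$, then \eqref{CN} with $t=\ell/a$ gives $d(s',z)^2\le c^2-t(c^2+a^2-b^2)+\ell^2$, and $c^2+a^2-b^2\ge2a(a-b)$. If $\ell\ge a$, then $s'=y$ and $b^2\le(b+\ell-a)^2\le c^2-2\ell(a-b)+\ell^2$.

Fix $h>0$ and put $w_i=d(x^*,X_i)^{\alpha-1}$. Start at $s_0=x^*$, and obtain $s_i$ from $s_{i-1}$ by the above step with $y=X_i$ and $\ell=hw_i$. Convexity of $t\mapsto t^\alpha$ gives
\[
d(x^*,X_i)^\alpha-d(z,X_i)^\alpha\le\alpha w_i\{d(x^*,X_i)-d(z,X_i)\}.
\]
Combining this with the sum of \eqref{step} over $i$, we get, for all $z\in\cM$,
\begin{equation}\label{tele2}
\frac{2hm}\alpha\{F_m(x^*)-F_m(z)\}-d(z,x^*)^2\le W_h:=2h\sum_{i=1}^m\xi_i+h^2\sum_{i=1}^m w_i^2,
\end{equation}
where $\xi_i=w_i\{d(x^*,X_i)-d(s_{i-1},X_i)\}$. The choice $z=x^*$ shows that $W_h\ge0$.

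Next we check that $\E\xi_i\le0$. For fixed $z$, put $Y=d(x^*,X)$ and $Z=d(z,X)$. By \eqref{mean} and the convexity of the distance,
\[
0\le F([x^*,z]_t)-F(x^*)\le\E\{(Y+t(Z-Y))^\alpha-Y^\alpha\}.
\]
Divide by $t$ and let $t\downarrow0$. As $|Z-Y|\le d(z,x^*)$, dominated convergence gives $\E\,Y^{\alpha-1}(Y-Z)\le0$. The variable $\xi_i$ is integrable because $|\xi_i|\le hw_i\sum_{l<i}w_l$, and conditioning on $s_{i-1}$ now gives $\E\xi_i\le0$. Therefore $\E W_h\le h^2m\,\E w_1^2\le h^2m\,\sigma_X^{2\alpha-2}$. Define $S^2=\liminf W_h/(hm)^2$ along $h=1,\frac12,\frac13,\dots$. Fatou's lemma gives $\E S^2\le\sigma_X^{2\alpha-2}/m$.

Finally, suppose that $G=F_m(x^*)-F_m(x)>0$, and put $r=d(x,x^*)$. For $z=[x^*,x]_t$, the convexity of $F_m$ and \eqref{tele2} give $W_h\ge2hmtG/\alpha-t^2r^2$. For all small $h$ we may take $t=hmG/(\alpha r^2)\le1$, and then $W_h/(hm)^2\ge G^2/(\alpha r)^2$. Hence $G\le\alpha Sr$.
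\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-alpha}]
Put $N=F_m(x^*)^{1/\alpha}$ and $V=4SN^{2-\alpha}$. By Jensen's inequality, $\E N^2\le\sigma_X^2$ and $\E N^{4-2\alpha}\le\sigma_X^{4-2\alpha}$. The Cauchy--Schwarz inequality then gives $\E V\le4\sigma_X/\sqrt m$.

Suppose that $F_m(x)\le\rho N^\alpha$ and $r=d(x,x^*)>0$. Averaging $r\le d(x,X_i)+d(x^*,X_i)$ over $i$ shows that $r\le2N$. Choose $u_i,v_i\in\mathbb R^2$ as in \eqref{plane} for the geodesic from $x^*$ to $x$ and the point $X_i$, so that $|v_i|=r$, and put
\[
\Phi(t)=\frac1m\sum_{i=1}^m|u_i+tv_i|^\alpha .
\]
This function is convex and continuously differentiable. It satisfies $\Phi(t)\ge F_m([x^*,x]_t)$, with equality at $t=0,1$. Hence $\Phi\le N^\alpha$ on $[0,1]$, and $\Phi'(0)\ge-\alpha Sr$ by Proposition~\ref{prop-slope}. Except at the finitely many $t$ where some $u_i+tv_i$ vanishes, differentiation and Jensen's inequality give
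\[
\frac{\Phi''(t)}{\alpha(\alpha-1)r^2}\ge\frac1m\sum_{i=1}^m|u_i+tv_i|^{\alpha-2}\ge\Phi(t)^{(\alpha-2)/\alpha}\ge N^{\alpha-2}.
\]
Integrating twice, we find
\[
\rho N^\alpha\ge\Phi(1)\ge N^\alpha-\alpha Sr+\tfrac12\alpha(\alpha-1)\,r^2N^{\alpha-2}.
\]
Since $N^\alpha\ge r^2N^{\alpha-2}/4$, it follows that
\[
\alpha V\ge\{1-\rho+2\alpha(\alpha-1)\}\,r\ge\alpha(\alpha-\rho)\,r .
\]
In the last step the two coefficients of $r$ differ by $(\alpha-1)(\alpha-1+\rho)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alpha}]
Call a block bad if $V>(\alpha-\rho)R_{\alpha,\rho}$. By Markov's inequality, this has probability at most
\[
\tfrac29\sqrt{1-2q}\le\sqrt{\big(\tfrac12-q\big)\cdot\tfrac1{10}}\le p:=\max\big\{\tfrac12-q,\tfrac1{10}\big\}.
\]
The bound \eqref{major} also holds for $p=1/10$, since then $4p(1-p)=0.36<e^{-1}<e^{-4q^2}$. So, with probability at least $1-\Delta$, more than $k/2$ blocks are not bad. By Proposition~\ref{prop-alpha}, each of these satisfies $F_{n,j}(x)>\rho F_{n,j}(x^*)$ for all $x$ with $d(x,x^*)>R_{\alpha,\rho}$. Both assertions follow.
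\end{proof}

\subsection{Proof of the proposition in Section~\ref{sec-const}}

\begin{proof}[Proof of Proposition~\ref{prop-const}]
Averaging \eqref{growth} over $x=X_1$ gives $BF(x^*)\le\E\,d(X_1,X_2)^\alpha\le2^\alpha F(x^*)$, so $B\le2^\alpha$. Since $2^{\alpha-1}\le\alpha$ on $[1,2]$, we obtain $\Lambda\ge\alpha4^{1-\alpha}M^{-1/\alpha}\ge1/(\alpha M^{1/\alpha})$.

For $t,\delta$ satisfying \eqref{admiss}, put $u=t^{\alpha/2}$ and $v=(1+\delta)^{1-\alpha/2}(1-t)^{\alpha/2}$. Then $v+\rho u\le1$, so $u+v\le2-\rho$. Also $u^2+v^2\ge t^\alpha+(1-t)^\alpha\ge2^{1-\alpha}\ge2-\alpha$. The quantity maximized in $M$ is at most $uv$, whence
\[
2M\le(2-\rho)^2-(2-\alpha)\le3(1-\rho)+(\alpha-1).
\]
By the weighted AM--GM inequality, $\alpha M^{1/\alpha}\le M+\alpha-1\le\frac32(\alpha-\rho)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bacak}
Ba\v c\'ak, M. (2014). Computing medians and means in Hadamard spaces. \emph{SIAM Journal on Optimization} \textbf{24} 1542--1566.

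\bibitem{BLOR}
Bartl, D., Lugosi, G., Oliveira, R.~I. and Rico, Z.~F. (2025). Robust, sub-Gaussian mean estimators in metric spaces. arXiv:2509.13606.

\bibitem{BBS}
Boukhateb, Y., Brunel, V.-E. and Stromme, A.~J. (2026). Geometry and barycenters in large CAT($\kappa$) spaces. arXiv:2610.17909.

\bibitem{BS}
Brunel, V.-E. and Serres, J. (2025). Finite sample bounds for barycenter estimation in geodesic spaces. arXiv:2502.14069.

\bibitem{catoni}
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Annales de l'IHP Probabilit\'es et Statistiques} \textbf{48} 1148--1185.

\bibitem{escande}
Escande, P. (2024). On the concentration of the minimizers of empirical risks. \emph{Journal of Machine Learning Research}. arXiv:2304.00809.

\bibitem{GLLN}
Goodwin, A., Lewis, A.~S., L\'opez-Acedo, G. and Nicolae, A. (2024). Stochastic and incremental subgradient methods for convex optimization on Hadamard spaces. arXiv:2412.06730.

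\bibitem{HS}
Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. \emph{Journal of Machine Learning Research} \textbf{17} 543--582.

\bibitem{KPB}
Kim, J., Park, J. and Bhattacharya, A. (2025). Robust estimation in metric spaces: achieving exponential concentration with a Fr\'echet median. In \emph{AISTATS 2025}. arXiv:2504.14161.

\bibitem{LPRS}
Le Gouic, T., Paris, Q., Rigollet, P. and Stromme, A.~J. (2023). Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{Journal of the European Mathematical Society}. arXiv:1908.00828.

\bibitem{LM}
Lugosi, G. and Mendelson, S. (2019). Sub-Gaussian estimators of the mean of a random vector. \emph{The Annals of Statistics} \textbf{47} 783--794.

\bibitem{minsker}
Minsker, S. (2015). Geometric median and robust estimation in Banach spaces. \emph{Bernoulli} \textbf{21} 2308--2335.

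\bibitem{NY}
Nemirovsky, A.~S. and Yudin, D.~B. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem{RS}
Rakhlin, A. and Sridharan, K. (2015). On equivalence of martingale tail bounds and deterministic regret inequalities. arXiv:1510.03925.

\bibitem{Squad}
Sch\"otz, C. (2019). Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electronic Journal of Statistics} \textbf{13} 4280--4345.

\bibitem{Svar}
Sch\"otz, C. (2025). Variance inequalities for transformed Fr\'echet means in Hadamard spaces. \emph{Electronic Journal of Probability}.

\bibitem{Strans}
Sch\"otz, C. (2025). Transformed Fr\'echet means for robust estimation in Hadamard spaces. arXiv:2511.06933.

\bibitem{Sweight}
Sch\"otz, C. (2026). Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501.

\bibitem{sturm}
Sturm, K.-T. (2003). Probability measures on metric spaces of nonpositive curvature. In \emph{Heat Kernels and Analysis on Manifolds, Graphs, and Metric Spaces}. Contemporary Mathematics \textbf{338} 357--390.

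\bibitem{YP}
Yun, H. and Park, B.~U. (2023). Exponential concentration for geometric-median-of-means in non-positive curvature spaces. \emph{Bernoulli}. Numbering follows arXiv:2211.17155.

\bibitem{zinkevich}
Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. In \emph{International Conference on Machine Learning} 928--936.

\end{thebibliography}

\end{document}
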